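\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Fd}{Fd}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\sm}{\smallsetminus}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\title{Gabriel spectra and L\"uroth's theorem for infinite symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Psi$ be an infinite set and $K$ be an arbitrary field on which the symmetric group $\Sy_\Psi$ acts with open stabilizers.

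We classify the indecomposable injective smooth $K$-semilinear representations of $\Sy_\Psi$. They correspond to the finite-dimensional irreducible semilinear representations of the stabilizers of finite subsets of $\Psi$. Such a classification was obtained by Rovinsky for the function field $F_\Psi$ of the power $X^\Psi$ of a $k$-variety, and for several subfields of such fields.

For \emph{all} invariant subfields $K$ of $F_\Psi|k$, in any dimension and any characteristic, we also show that
(i) $K$ is the field of invariants of a unique algebraic group $H$ acting diagonally on $L_\Psi$, for a unique subfield $L$ of $F=k(X)$;
(ii) if $K\neq k$, the indecomposable injectives correspond to the simple $H\times\Sy_n$-equivariant vector bundles defined generically on the finite powers of a model of $L$;
(iii) for each large $n$ there is then exactly one of them, namely the permutation module on the subsets of order $n$.
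\end{abstract}
\maketitle

\section{Introduction}

\subsection{Goals}
Let $\Psi$ be an infinite set and $G=\Sy_\Psi$ be its permutation group. A $G$-set is \emph{smooth} if each of its elements is fixed by the pointwise stabilizer of a finite subset of $\Psi$. For a field $K$ with a smooth $G$-action, we want to describe the \emph{Gabriel spectrum} of the category of smooth $K$-semilinear representations of $G$. The points of this space are the isomorphism classes of indecomposable injectives.

The basic examples of $K$ come from regular field extensions $F|k$. For a set $S$, let $F_S$ be the fraction field of the tensor product over $k$ of copies of $F$ indexed by $S$. Then $G$ acts smoothly on $F_\Psi$ and on its invariant subfields.

\subsection{Motivation}
The main theorem of Rovinsky's paper \cite{H90} provides an injective cogenerator over every invariant subfield $K\subseteq F_\Psi$, but determines the spectrum only for $K=F_\Psi$. The bound on the transcendence degree of $F|k$ imposed there was removed in \cite{Lu}. Nagpal and Snowden \cite{NS} gave other proofs and further results for the field of rational functions $k(\Psi)$.

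The closest earlier work concerns two problems about proper subfields.

The first is to list the invariant subfields. Some of them are fixed fields $L_\Psi^H$, where $L\subseteq F$ and $H$ is an algebraic or pro-algebraic group of automorphisms of $L|k$. It is shown in \cite{Lu} that there are no others in characteristic $0$, provided that $F|k$ has transcendence degree $1$ or that $F_\Psi|K$ is algebraic. The general case is left open there.

The second, posed in \cite{PF}, is to relate the indecomposable injectives and the simple objects over $L_\Psi^H$ to representations of $H$. In \cite{PF} the spectrum is computed for the standard actions of diagonalizable groups, of $\mathbb G_a$ and of $\mathbb G_a\rtimes\mathbb G_m$, and partial results are obtained for $\mathrm{PGL}_2$.

We find the points of the spectrum for every smooth $G$-field, and then treat both problems for arbitrary algebraic groups, in arbitrary characteristic.

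\subsection{Basic notation}
For a finite $J\subset\Psi$, let $G_J$ be its pointwise stabilizer and $N_J=G_J\times\Sy_J$ be its setwise stabilizer. For a smooth $G$-set $M$ put $M_J:=M^{G_J}$. For an arbitrary $S\subseteq\Psi$, let $M_S$ be the union of the $M_J$ over the finite $J\subseteq S$. By linear disjointness, $(F_\Psi)_S=F_S$. In subscripts we write $x$ for $\{x\}$.

Let $\Gamma\subseteq G$ be an open subgroup. We denote by $K\langle\Gamma\rangle$ the skew group ring, by $\Sm_K(\Gamma)$ the category of smooth left $K\langle\Gamma\rangle$-modules, and by $\Fd_K(\Gamma)$ the full subcategory of modules finite-dimensional over $K$. For a $G$-set $M$, the module $K\langle M\rangle$ is the $K$-vector space with basis $M$. The set of subsets of $\Psi$ of order $n$ is $\binom{\Psi}{n}$. If $\#J=n$ and $W\in\Sm_K(N_J)$, put
\[\ind W:=K\langle G\rangle\otimes_{K\langle N_J\rangle}W=\bigoplus_{S\in\binom{\Psi}{n}}W^{(S)},\qquad W^{(gJ)}:=g\otimes W.\]

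The category $\Sm_K(G)$ is locally noetherian \cite[Theorem 3.18]{H90}. The sets $\{E\mid\Hom(V,E)=0\}$, for finitely generated $V$, form a base of open subsets of its spectrum.

Varieties are separated and geometrically integral. Algebraic groups are group schemes of finite type over $k$. They need not be affine, connected or reduced.

\subsection{Hilbert's theorem 90}
We use the following known forms of it.

\begin{proposition}\label{known}
Let a group $\Gamma$ act on a field $K$, and $V$ be a $K\langle\Gamma\rangle$-module.
\begin{enumerate}
\item[(a)] The map $K\otimes_{K^\Gamma}V^\Gamma\to V$ is injective \cite[Lemma 3.1]{H90}.
\item[(b)] It is bijective if $\Gamma$ is finite and acts faithfully on $K$ \textup{(}Speiser; see \cite[Proposition 1.1]{H90}\textup{)}.
\end{enumerate}
\end{proposition}

\begin{theorem}[{\cite[Theorem 1.2]{H90}; see also \cite{Lu}}]\label{H90}
Let $F|k$ be a finitely generated regular extension with $F\neq k$. Then $F_\Psi$ is injective in $\Sm_{F_\Psi}(G)$, and each object of $\Fd_{F_\Psi}(G)$ is a direct sum of copies of $F_\Psi$.
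\end{theorem}

\subsection{Results}
For each $n\ge0$ fix a subset $J=J(n)\subset\Psi$ of order $n$. For a simple object $W$ of $\Fd_K(N_J)$, let $P(W)$ be the injective hull of $\ind W$ in $\Sm_K(G)$. We call $P(W)$ a \emph{point of level $n$}.

\begin{theorem}\label{spectrum}
Let $K$ be any field with a smooth $G$-action.
\begin{enumerate}
\item[(i)] The map $(n,W)\mapsto P(W)$ is a bijection from the set of pairs, formed by an integer $n\geq 0$ and an isomorphism class of simple objects of $\Fd_K(N_J)$, onto the Gabriel spectrum of $\Sm_K(G)$.
\item[(ii)] The points of the closure of $P(W)$, other than $P(W)$, have level $<n$. If $K_J\neq K^G$, this closure consists of all points $E$ with $\Hom_{K\langle N_J\rangle}(W,E)\neq0$.
\item[(iii)] Let $n\ge1$ and $j\in J$. Then $\ind W$ is simple if and only if $\Hom_{K\langle G_J\rangle}(W,V)=0$ for all $V\in\Fd_K(G_{J\sm j})$. If $K_J\neq K^G$ and $\ind W$ is not simple, then $P(W)$ has no simple submodules.
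\end{enumerate}
\end{theorem}

For a non-trivial action, $K_J\neq K^G$ for all large $n$. If this holds for $n=1$, then (iii) lists all infinite-dimensional simple objects of $\Sm_K(G)$.

For a finitely generated regular extension $L|k$, let $\Bir_L$ be Demazure's group functor of birational automorphisms of a model of $L$ (see \S\ref{group}). An \emph{algebraic subgroup} of $\Bir_L$ is a subgroup functor represented by an algebraic group.

\begin{theorem}\label{Lueroth}
Let $F|k$ be a finitely generated regular extension of any characteristic. Then $(L,H)\mapsto L_\Psi^H$ is a bijection between
\begin{itemize}
\item the pairs formed by an intermediate field $L$ of $F|k$ and an algebraic subgroup $H\subseteq\Bir_L$, and
\item the $G$-invariant intermediate fields of $F_\Psi|k$.
\end{itemize}
Moreover, the field $L_\Psi$ is finitely generated over $L_\Psi^H$.
\end{theorem}

The second assertion of the following corollary is \cite[Conjecture 2.2]{Lu}. It was known in characteristic $0$ \cite[Theorem 2.4]{Lu}.

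\begin{corollary}\label{conj}
Let $F|k$ be any regular extension and $K$ be a $G$-invariant intermediate field of $F_\Psi|k$. Then $K$ is a directed union of fields $L_\Psi^H$ with $L|k$ finitely generated and $H$ algebraic.

There is a unique intermediate field $L^\circ$ of $F|k$, algebraically closed in $F$, such that $K\subseteq L^\circ_\Psi$ and each subextension $L'$ of $L^\circ|k$ of finite transcendence degree lies in a subfield $L''\subseteq L^\circ$ with $\mathrm{tr.deg}(L''_\Psi|K\cap L''_\Psi)<\infty$.
\end{corollary}

Let $K=L_\Psi^H$ be as in Theorem~\ref{Lueroth}. By Proposition~\ref{converse} below, $H$ acts regularly on a smooth model $X$ of $L$, and its action on $X^n$ is generically free for large $n$. Let $b$ be the least such $n$. Denote by $\mathcal B_n$ the category of $H\times\Sy_n$-equivariant vector bundles on non-empty stable open subsets of $X^n$. Its morphisms are the equivariant homomorphisms defined over some non-empty stable open subset.

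\begin{theorem}\label{duality}
Let $F|k$ be a finitely generated regular extension, and $K=L^H_\Psi\neq k$ be any $G$-invariant intermediate field of $F_\Psi|k$.
\begin{enumerate}
\item[(i)] The categories $\Fd_K(N_J)$ and $\mathcal B_n$ are equivalent, so the points of level $n$ correspond bijectively to the simple objects of $\mathcal B_n$. In particular, $\Fd_K(G)$ is equivalent to the category of finite-dimensional representations of $H$. If $y\in X^n(k)$ has an open $H$-orbit, the points of level $n$ correspond to the irreducible representations of the stabilizer of $y$ in $H\times\Sy_n$.
\item[(ii)] If $n\ge b$, the points of level $n$ are the indecomposable direct summands of $K\langle G/G_J\rangle$. They correspond to the simple $K_J\langle\Sy_J\rangle$-modules.
\item[(iii)] If $n\ge b+2$, then $K\langle\binom{\Psi}{n}\rangle$ is injective and is the only point of level $n$. Its closure consists of all points of level $\le n$.
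\end{enumerate}
\end{theorem}

The spectrum found in \cite{H90} is the case $H=1$, $b=0$. The bound $b+2$ cannot be lowered in general (Example~\ref{PGL}). For $n<b$ the points are described only as injective hulls of explicit modules. For $n\geq 1$ with $K_J=K^G$ we do not determine their closures.

\section{Supports and induced modules}

In this section $K$ is any smooth $G$-field. For finite $S,T$, the groups $G_S$ and $G_T$ generate $G_{S\cap T}$ \cite[Lemma 2.1]{H90}. So for each element $v$ of a smooth $G$-set there is a smallest finite set $\supp v$ whose pointwise stabilizer fixes $v$. An element with non-empty support has an infinite orbit.

For a finite $J\subset\Psi$ define a functor $\Delta_J:\Sm_K(G)\to\Sm_K(N_J)$ by
\[\Delta_JV:=V\Big/\sum_{j\in J}K\cdot V_{\Psi\sm j}.\]
The \emph{level} of a module $V$ is the supremum of the numbers $\#J$ with $\Delta_JV\neq0$. The zero module has level $-1$.

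These functors are semilinear versions of the iterated derivative of FI-modules \cite{CE}. The adjunction below is modelled on the one in \cite{CE,Gan}. For $K=k(\Psi)$ and $\#J=1$, the functor and its exactness appear in \cite[\S3]{NS}. Levels were introduced, by other means, in \cite{H90,PF}, and the use of such filtrations to classify injectives goes back to Gabriel \cite{Gab}.

\begin{lemma}\label{exact}
The functor $\Delta_J$ is exact.
\end{lemma}
\begin{proof}
We use induction on $\#J$, starting from $\Delta_\varnothing=\mathrm{id}$. Let $i\notin J$. For a smooth $G_J$-module $M$, let $M^\flat$ be the union of the $M^{G_T}$ over the finite $T\supseteq J$ with $i\notin T$.

The functor $M\mapsto M^\flat$ is left exact. It also preserves surjections. Indeed, a lift of a $G_T$-fixed element is fixed by some $G_{T'}$ with $T'\supseteq T$, and we may translate this lift by a $g\in G_T$ such that $i\notin gT'$.

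For $M\in\Sm_K(G_J)$, the map $K\otimes_{K^\flat}M^\flat\to M$ is a direct limit of injections, by Proposition~\ref{known}(a). By the snake lemma, $M\mapsto M/KM^\flat$ is exact. If $M=\Delta_JV$, then $M^\flat$ is the image of $V^\flat=V_{\Psi\sm i}$, so $M/KM^\flat=\Delta_{J\cup i}V$.
\end{proof}

\begin{lemma}\label{adjoint}
The functor $\Delta_J$ is left adjoint to $\ind:\Sm_K(N_J)\to\Sm_K(G)$. In particular, $\ind$ preserves injectives. If $0\ne W\in\Fd_K(N_J)$, then $\ind W$ has level $\#J$, and the projection to $W^{(J)}$ identifies $\Delta_J\ind W$ with $W$.
\end{lemma}
\begin{proof}
A finite set $S\not\subseteq T$ has an infinite $G_T$-orbit. Therefore,
\begin{equation}\label{supp}
\text{a finite-dimensional $G_T$-stable subspace of $\ind W$ lies in }\bigoplus_{S\subseteq T}W^{(S)}.
\end{equation}
So the $J$-component of a morphism $V\to\ind W$ kills $V_{\Psi\sm j}$ for each $j\in J$. This component determines the morphism. Conversely, let $\psi:V\to W$ be a $K\langle N_J\rangle$-morphism killing these subsets. It is the $J$-component of $v\mapsto\sum_{g\in G/N_J}g\otimes\psi(g^{-1}v)$. The sum is finite, as only the terms with $gJ\subseteq\supp v$ can be non-zero. This proves the adjunction. A functor with an exact left adjoint preserves injectives.

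Let $W$ be finite-dimensional and $i\notin S$. A suitable element of $G_S$ moves the supports of all vectors of a basis of $W^{(S)}$ away from $i$. Together with \eqref{supp}, this gives $K\cdot(\ind W)_{\Psi\sm i}=\bigoplus_{S\not\ni i}W^{(S)}$. Hence $\Delta_T\ind W=\bigoplus_{S\supseteq T}W^{(S)}$ for every finite $T$.
\end{proof}

\begin{lemma}\label{finite}
A non-zero finitely generated $V\in\Sm_K(G)$ has finite level $n$. If $\#J=n$, then $\Delta_JV$ is finite-dimensional.
\end{lemma}
\begin{proof}
For some $d$, the space $V$ is spanned by vectors with supports of order $\le d$. Then $n\le d$.

The sets $G_J\backslash G/G_T$ are finite, so $\Delta_JV$ is finitely generated over $K\langle G_J\rangle$. By the proof of Lemma~\ref{exact}, it has level $0$ as a representation of $G_J=\Sy_{\Psi\sm J}$. We may thus assume that $n=0$, i.e., $V=KV_{\Psi\sm i}$ for all $i$.

Then $V=KV_{\Psi\sm S}$ for all finite $S$, by induction on $\#S$. Indeed, let $i\notin S$ and $v\in V_{\Psi\sm S}$. Write $v=\sum a_lu_l$ with $u_l\in V_{\Psi\sm i}$, and apply an element of $G_{\supp v\cup i}$ moving the supports of the $u_l$ away from $S$.

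Now let $v\in V$ and $T=\supp v$. There is a finite $T'$ disjoint from $T$ such that $v$ lies in the $K$-span $M$ of finitely many vectors of $V_{T'}$. If $gT\cap T'=\varnothing$, then $g$ agrees on $T$ with an element of $G_{T'}$, so $gv\in M$. Choose $g_0,\dots,g_{\#T}\in G$ such that the sets $g_sT'$ are pairwise disjoint. Each set $gT$ misses one of them. Hence the orbit of $v$ lies in the finite-dimensional space $\sum_sg_sM$.
\end{proof}

\begin{lemma}\label{critical}
Let $\#J=n$, let $W$ be a simple object of $\Fd_K(N_J)$, and let $V\subseteq\ind W$ be a non-zero submodule.
\begin{enumerate}
\item[(a)] The module $V$ has level $n$ and $\Delta_JV\cong W$. The quotient $(\ind W)/V$ has level $<n$. In particular, $V$ is essential in $\ind W$.
\item[(b)] If $K_J\neq K^G$ and $\Hom(\ind W,M)\neq0$ for some $M\in\Sm_K(G)$, then some morphism $\ind W\to M$ is non-zero on $V$.
\end{enumerate}
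\end{lemma}
\begin{proof}
(a) The projection $V\to W^{(J)}$ is non-zero, hence surjective. So the injection $\Delta_JV\to\Delta_J\ind W=W$ is bijective, and $\Delta_J((\ind W)/V)=0$. A non-zero submodule meeting $V$ trivially would have level $n$ and would embed into $(\ind W)/V$, which is impossible.

(b) The elements of $K_J\sm K^G$ have infinite orbits, so they are transcendental over $K^G$. As $K_J$ is finite over $K^{N_J}$, there is $a\in K^{N_J}\sm K^G$. Its support is a non-empty $N_J$-stable subset of $J$, so it equals $J$. Thus the elements $g(a)$, $g\in G/N_J$, are pairwise distinct.

Let $\mu$ be the endomorphism of $\ind W$ acting on $W^{(gJ)}$ as multiplication by $g(a)$. Let $\varphi:\ind W\to M$ be non-zero. The proper submodule $\bigcap_{r\ge0}\ker(\varphi\mu^r)$ is $\mu$-stable, so it is the sum of its intersections with the eigenspaces $W^{(S)}$. As $W$ is simple, this submodule is zero. Hence some $\varphi\mu^r$ is non-zero on $V$.
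\end{proof}

\section{Structure of invariant subfields of $F_\Psi$}

In this section $F|k$ is regular and $K$ is a $G$-invariant intermediate field of $F_\Psi|k$. We use repeatedly the following standard fact. If fields $A$ and $C$ are linearly disjoint over a subfield $A_0$, then
\begin{equation}\label{LD}
A\cap A'C=A'\quad\text{for each intermediate field $A'$ of $A|A_0$.}
\end{equation}

\subsection{Local structure of invariant subfields}

\begin{lemma}\label{hull}
There is a smallest intermediate field $L$ of $F|k$ with $K\subseteq L_\Psi$. If $L|k$ is finitely generated, then $L_\Psi=KL_J$ for a finite $J\subset\Psi$.
\end{lemma}
We call $L$ the \emph{hull} of $K$.
\begin{proof}
Fix $x\in\Psi$, and put $C:=F_{\Psi\sm x}$ and $M:=KC$. Define $L\subseteq F$ by $L_x:=M\cap F_x=M^{G_x}$. By symmetry, $L$ does not depend on $x$. By Proposition~\ref{known}(a), $M\otimes_{L_x}F_x$ is a subring of $F_\Psi$.

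Let $f\in M$, and write $f\beta=\alpha$ with $\alpha,\beta\in C\otimes_kF_x$ and $\beta\neq0$. Choose an $L_x$-linear form $F_x\to L_x$ whose $M$-linear extension $\lambda$ does not kill $\beta$. Then $f=\lambda(\alpha)/\lambda(\beta)\in L_xC$. So $K\subseteq L_xF_{\Psi\sm x}$ for every $x$.

Let $f\in K_T$ with $T$ finite. Suppose that $f\in L_SF_{T\sm S}$ for some $S\subsetneq T$, and let $x\in T\sm S$. Put $A_0:=L_SF_{T\sm(S\cup x)}$. The fields $A_0F_x$ and $F_{\Psi\sm x}$ are linearly disjoint over $A_0$, so $f\in A_0L_x$ by \eqref{LD}. By induction on $\#S$ we get $f\in L_T$. Thus $K\subseteq L_\Psi$.

If $K\subseteq L'_\Psi$, then $L_x\subseteq F_x\cap L'_xC=L'_x$. So $L$ is the smallest such field.

By minimality, the same construction with $L$ in place of $F$ gives $L$ again. This means that $L_x\subseteq KL_{\Psi\sm x}$. If $L|k$ is finitely generated, then $L_x\subseteq KL_J$ for a finite $J\not\ni x$. Applying $G_J$, we get $L_\Psi=KL_J$.
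\end{proof}

\begin{lemma}\label{local}
Suppose that $K\subseteq L_\Psi=KL_J$ with $J$ finite. Then for $x\notin J$ one has $L_{J\cup x}=K_{J\cup x}L_J$, and the extension $K_{J\cup x}|K_J$ is regular. For each $S\subseteq\Psi\sm J$, the field $K_{J\cup S}$ is the fraction field of the tensor product over $K_J$ of the fields $K_{J\cup x}$, $x\in S$.
\end{lemma}
\begin{proof}
By Proposition~\ref{known}(a), $K$ and $L_T$ are linearly disjoint over $K_T$ for each finite $T$. For $T=J\cup x$, formula \eqref{LD} gives $K_TL_J=L_T\cap KL_J=L_T$.

The rings $L_J\otimes_{K_J}K_{J\cup x}$ are subrings of the fields $L_{J\cup x}$, which are regular and jointly linearly disjoint over $L_J$. So the fields $K_{J\cup x}$ are regular and jointly linearly disjoint over $K_J$. Let $K'$ be their compositum over all $x\in S$. Then $K'L_J=L_{J\cup S}$, whence $K_{J\cup S}\subseteq K\cap K'L_J=K'$.
\end{proof}

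\subsection{The group of an invariant subfield}\label{group}
Let $T$ be a $k$-scheme. Consider smooth separated $T$-schemes of finite type with geometrically integral fibres. A \emph{$T$-map} between them is the class of a $T$-morphism defined on an open subset that meets all fibres. Such open subsets are schematically dense. So an identity between $T$-maps holds wherever both sides are defined. The domain of definition of a $T$-map commutes with flat base change. For these facts see \cite[\S2.5]{BLR}. A $T$-map is \emph{birational} if it induces an isomorphism between two open subsets meeting all fibres.

Let $X$ be a smooth variety with function field $L$. Following \cite{Dem}, let $\Bir_L(T)$ be the group of birational $T$-maps of $X_T$ to itself. It does not depend on $X$. An element $h\in\Bir_L(T)$ acts diagonally on each $X^S_T$, and it \emph{fixes} $f\in L_S$ if $f\circ h=f$ as $T$-maps to $\mathbb A^1_T$. For a subgroup functor $H$, the field $L_\Psi^H$ consists of the elements fixed by $H(T)$ for all $T$.

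For an invariant subfield $K\subseteq L_\Psi$, let $H(K)\subseteq\Bir_L$ be the subgroup functor of elements fixing all of $K$. Since domains of definition commute with flat base change, $H(K)$ is a Zariski sheaf and satisfies Galois descent.

The use of an auxiliary generic point in the next proof comes from Weil \cite{Weil}.

\begin{proposition}\label{repr}
Let $L|k$ be finitely generated and $K\subseteq L_\Psi=KL_J$ with $J$ finite. Then $H:=H(K)$ is an algebraic group, and $K=L_\Psi^H$.
\end{proposition}
\begin{proof}
Fix $x\notin J$. By Lemma~\ref{local}, $L_{J\cup x}$ is the fraction field of $L_J\otimes_{K_J}K_{J\cup x}$. Spreading out the inclusions of these fields, we obtain:
\begin{itemize}
\item affine models $B$ of $K_J$ and $Z$ of $K_{J\cup x}$, with a smooth morphism $Z\to B$ having geometrically integral fibres;
\item a non-empty affine open $U\subseteq X^J$, with a flat morphism $\pi:U\to B$;
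\item a non-empty open $D\subseteq U\times X$, with a morphism $\theta:D\to Z$ such that $(a,y)\mapsto(a,\theta(a,y))$ identifies $D$ with an open subset $D'\subseteq U\times_BZ$.
\end{itemize}
We may assume that $D$ projects onto both $X$ and $U$. For this, first replace $X$ by the image of $D$, and then shrink $U$. The second operation does not change the image of $D$ in $X$, since $U$ is irreducible.

Each $a\in U(T)$ now gives a birational $T$-map $\theta_a:=\theta(a,-)$ from $X_T$ to $T\times_BZ$. Put $R:=U\times_BU$. For $(a,a')\in R(T)$ put
\[h_{a,a'}:=\theta_{a'}^{-1}\theta_a\in\Bir_L(T).\]
For $h\in\Bir_L(T)$, let $O_h\subseteq U_T$ be the open set of points $e$ such that $h$ is defined at all components of $e$ and $he\in U$. It meets all fibres. Call a pair $(h,a)\in(H\times U)(T)$ \emph{admissible} if the section $a$ lies in $O_h$.

\smallskip
\emph{Step 1. If $(h,a)$ is admissible, then $(a,ha)\in R(T)$ and $h=h_{a,ha}$.}

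The coordinates of $\pi$ and of $\theta$ belong to $K$. So the identities
\begin{equation}\label{inv}
\pi(he)=\pi(e),\qquad\theta(he,hy)=\theta(e,y)
\end{equation}
hold wherever both sides are defined. For the first one this is all of $O_h$. For the second one it is an open subset of $O_h\times X$ meeting all fibres over $O_h$. It remains to restrict to $e=a$.

\smallskip
\emph{Step 2. The admissible pairs form an open subfunctor of $H\times U$.}

Let $h\in H(T)$ and $y\in X(T)$. Let $O_{h,y}\subseteq O_h$ be the open set of points $e$ with $(e,y)\in D$ and $(he,\theta(e,y))\in D'$. Let $T'\subseteq T$ be its image, which is open. After the flat base change $O_{h,y}\to T$, Step 1 applied to the tautological point $e$ gives $h=\theta_{he}^{-1}\theta_e$. This map is defined along $y$. Hence $h$ is defined along $y$ over $T'$.

Conversely, let $t\in T$, and suppose that the fibre $h_t$ is defined at $y(t)$, with value $z$. Let $e$ be the generic point of $U_{\kappa(t)}$. As $D\to X$ is surjective, both $(e,y(t))$ and $(h_te,z)$ lie in $D$. Then \eqref{inv}, applied to $h_t$, shows that $e\in O_{h,y}$. So $t\in T'$.

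Apply this to the components of a point $a\in U(T)$. We see that the points $t$ for which $(h_t,a(t))$ is admissible form an open set, and that $(h,a)$ is admissible over this set. Admissibility over a field is unaffected by field extensions, so the claim follows.

\smallskip
\emph{Step 3. If $(a,a')\in R(T)$ and $h=h_{a,a'}$, then $h\in H(T)$, the pair $(h,a)$ is admissible, and $ha=a'$.}

It suffices to treat the universal case $T=R$. Put $A:=L_J\otimes_{K_J}L_J$. Both projections $R\to U$ are flat, so $A$ is a localization of $\mathcal O(R)$ at non-zero-divisors. Hence an identity between $R$-maps can be checked over $A$.

Let $S$ be a finite set disjoint from $J$, and $f\in K_{J\cup S}$. By Lemma~\ref{local}, $f$ comes from a rational function $\bar f$ on the $S$-th power of the generic fibre of $Z\to B$. Therefore, over $A$ and with the variable $e$ in $X^S$,
\begin{equation}\label{key}
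f(a,e)=\bar f(\theta_ae)=\bar f(\theta_{a'}he)=f(a',he).
\end{equation}
For $f\in K_S$ this says that $h$ fixes $f$. Each element of $K$ is $G$-conjugate to such an $f$, so $h\in H(R)$.

Now take $S$ in bijection with $J$, and let $j\in J$. Since $K$ is $G$-invariant, the coordinates of $(a,e)\mapsto\theta(e,a_j)$ belong to $K_{S\cup j}$. So \eqref{key} gives
\[\theta(e,a_j)=\theta(he,a'_j).\]
Both sides are defined on the open set of points $e\in O_h$ with $(e,a_j),(he,a'_j)\in D$. This set maps onto $R$, since $D\to X$ is surjective. By the displayed identity it lies in $O_{h,a_j}$, and over it $\theta_{he}^{-1}\theta_e$ sends $a_j$ to $a'_j$. As in Step 2, $h$ is defined along $a_j$, and $ha_j=a'_j$.

\smallskip
\emph{Step 4. The functor $H$ is representable.}

By Steps 1--3, the map $(a,a')\mapsto(h_{a,a'},a)$ identifies $R$ with an open subfunctor of $H\times U$. Let $k_s$ be a separable closure of $k$. For each $a\in U(k_s)$, the fibre $R_a$ is then an open subfunctor of $H_{k_s}$, and it is a scheme of finite type.

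The set $U(k_s)$ is dense in $U_\kappa$ for each field $\kappa\supseteq k_s$. So every element of $H(\kappa)$ lies in some $R_a$, and in particular in the image of $R(\kappa)$. As $R_{k_s}$ is quasi-compact, finitely many of the $R_a$ cover $H_{k_s}$. They are defined over a finite Galois extension $k'|k$. The Zariski sheaf $H_{k'}$ is therefore a group scheme of finite type. It is quasi-projective \cite[Tag 0BF7]{St}, so it descends to an algebraic group representing $H$.

\smallskip
\emph{Step 5. The fixed field of $H$ is $K$.}

Let $f\in L_J$ be fixed by $H$. By Step 3, $f(a')=f(h_{a,a'}a)=f(a)$ over $A$. This means that $1\otimes f=f\otimes1$ in $L_J\otimes_{K_J}L_J$, so $f\in K_J$. The set $J$ may be replaced by any larger finite set without changing $H$. Hence $L_\Psi^H=K$.
\end{proof}

\subsection{Fixed fields of algebraic groups}
We need two known results, both valid for non-smooth groups.
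\begin{itemize}
\item A variety with a rational action of an algebraic group is equivariantly birational to a variety with a regular action. This is Weil's regularization theorem, as extended by Brion \cite[\S7]{Br}.
\item A variety with a free action of an algebraic group has a non-empty stable open subset which is a torsor over a variety \cite[Exp.~V, Th\'eor\`eme 8.1]{SGA3}.
\end{itemize}
An open subset of an $H$-variety is $H$-stable as soon as it is stable under $H(\bar k)$ after extension of scalars to an algebraic closure $\bar k$. This applies to the smooth locus. It also applies to the domain of an invariant rational function, or of an invariant rational section of an equivariant bundle. By descent, the function field of the base of the above torsor is thus the field of invariants.

\begin{proposition}\label{converse}
Let $L|k$ be finitely generated and regular, $H\subseteq\Bir_L$ be an algebraic subgroup, and $K=L_\Psi^H$. Then $H$ acts regularly on a smooth model $X$ of $L$. One has $L_\Psi=KL_J$ if and only if the action on $X^J$ is generically free, and this holds for all large finite $J$. Moreover, $L$ is the hull of $K$, and $H(K)=H$.
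\end{proposition}
\begin{proof}
Take for $X$ the smooth locus of a regularization.

The stabilizers in $H_{L_\Psi}$ of the generic points of the varieties $X^S$ form a decreasing family of closed subgroups. Choose $J$ giving the smallest of them. This subgroup comes from a subgroup $H'\subseteq H_{L_J}$. For $x\notin J$, the action and the projection $H'\times_{L_J}X_{L_J}\to X_{L_J}$ agree on $H'\times_{L_J}\Spec L_{J\cup x}$. By schematic density they agree everywhere. Since $H\subseteq\Bir_L$, we get $H'=1$. So the stabilizers are trivial on a non-empty open subset of $X^J$, and hence on its $H$-saturation. The action on $X^J$ is thus generically free.

Let $J$ be any finite set with this property, and $x\notin J$. Choose non-empty stable open subsets $U_1\subseteq X^J$ and $D_1\subseteq U_1\times X$ which are torsors over varieties $B_1$ and $Z_1$. Then $D_1\to U_1\times_{B_1}Z_1$ is a morphism of torsors over $Z_1$, hence an isomorphism. So $L_{J\cup x}=L_JK_{J\cup x}$, and $L_\Psi=KL_J$. If $K\subseteq L'_\Psi$ with $L'\subseteq L$, it follows that $L_x\subseteq L'_xL_{\Psi\sm x}$, so $L'=L$ by \eqref{LD}. Thus $L$ is the hull of $K$.

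In the proof of Proposition~\ref{repr} we may take for $\pi$ a restriction of $U_1\to B_1$. Let $h\in H(K)(T)$. Over $O_h$ we have $\pi(he)=\pi(e)$, so $he=ge$ for some $g\in H(O_h)$. By Step 1, $h=h_{e,he}=g$ over $O_h$. As $O_h\to T$ is smooth and surjective, $h\in H(T)$. Hence $H(K)=H$.

Finally, suppose that $L_\Psi=KL_J$ for some $J$. By Step 1, a point of $H$ fixing the generic point $a$ of $X^J$ equals $h_{a,a}=1$. So the action on $X^J$ is generically free.
\end{proof}

\section{Structure of smooth semilinear representations}

\subsection{Finite-dimensional representations as vector bundles}

\begin{proposition}\label{bundles}
In the setting of Proposition~\ref{converse}, let $L\neq k$, and let $J$ be any finite subset of $\Psi$, of order $n$. Then $\mathcal B_n$ is equivalent to $\Fd_K(N_J)$.
\end{proposition}
\begin{proof}
We first ignore $\Sy_J$. Let $\mathcal E$ be an $H$-equivariant bundle on a non-empty stable open subset of $X^J$, and $\mathcal E_\eta$ be its generic fibre. For a finite $S\supseteq J$, let $\Phi_S\subseteq L_S\otimes_{L_J}\mathcal E_\eta$ be the space of $H$-invariant rational sections of the pull-back of $\mathcal E$ to $X^S$. For large $S$, an open subset of $X^S$ is an $H$-torsor, and descent gives $L_S\otimes_{K_S}\Phi_S=L_S\otimes_{L_J}\mathcal E_\eta$. So $\Phi(\mathcal E):=\bigcup_S\Phi_S$ is an object of $\Fd_K(G_J)$, and
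\[L_\Psi\otimes_K\Phi(\mathcal E)=L_\Psi\otimes_{L_J}\mathcal E_\eta.\]

The $K$-linear maps $\Phi(\mathcal E)\to\Phi(\mathcal E')$ are thus the $H$-invariant elements of $L_\Psi\otimes_{L_J}\Hom_{L_J}(\mathcal E_\eta,\mathcal E'_\eta)$. Such an element commutes with $G_J$ exactly when it lies in $\Hom_{L_J}(\mathcal E_\eta,\mathcal E'_\eta)$. It is then regular on a stable open subset of $X^J$. Hence $\Phi$ is fully faithful.

Let $W\in\Fd_K(G_J)$. Choose a basis $w=(w_1,\dots,w_r)$ of $W$. It is fixed by $G_{J\cup S}$ for a finite $S$ disjoint from $J$. Theorem~\ref{H90} applies to the extension $L_{J\cup x}|L_J$ and the set $\Psi\sm J$. It gives a $G_J$-fixed basis $v$ of $L_\Psi\otimes_KW$. Write $w=vC$, where $C=C(y,z)\in\mathrm{GL}_r(L_{J\cup S})$, with $y\in X^J$ and $z\in X^S$.

For $g\in G_J$ we have $gw=wC^{-1}g(C)$, so the entries of $C^{-1}g(C)$ lie in $K$. Taking $g$ with $gS\cap S=\varnothing$, we see that $C(y,z)^{-1}C(y,z')$ is $H$-invariant. Equivalently,
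\begin{equation}\label{cocycle}
C(hy,hz)C(y,z)^{-1}=C(hy,hz')C(y,z')^{-1}.
\end{equation}
Let $O\subseteq X^J\times X^S$ be the open set where $C$ is regular and invertible, and $Y\subseteq X^J$ be its image. Put
\begin{align*}
\Lambda&:=\{(h,y)\in H\times Y\mid hy\in Y\},\\
\widetilde\Lambda&:=\{(h,y,z)\in H\times O\mid(hy,hz)\in O\}.
\end{align*}
The projection $\widetilde\Lambda\to\Lambda$ is smooth. It is surjective, since $X^S$ is geometrically irreducible. By \eqref{cocycle}, the matrix $C(hy,hz)C(y,z)^{-1}$ descends to a morphism $c:\Lambda\to\mathrm{GL}_r$. The relation $c(h'h,y)=c(h',hy)c(h,y)$ holds, as one sees after adjoining the variable $z$ again.

The flat groupoid $\Lambda\rightrightarrows Y$ is a presentation of the quotient stack $[HY/H]$. So $c$ defines an $H$-equivariant bundle $\mathcal E$ on the open set $HY$. This bundle is trivialized over $Y$, and $c$ gives the action in this trivialization. Identify the trivializing basis with $v$. Since $C(hy,hz)=c(h,y)C(y,z)$, the basis $w=vC$ consists of invariant sections. Hence $\Phi(\mathcal E)=W$, and $\Phi$ is an equivalence onto $\Fd_K(G_J)$.

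The group $\Sy_J$ acts on both categories, through its actions on $X^J$ and on $K$. By construction, $\Phi$ commutes with these actions. The categories of $\Sy_J$-equivariant objects are $\mathcal B_n$ and $\Fd_K(N_J)$, so these are equivalent as well.
\end{proof}

\subsection{Proofs of Theorems \ref{spectrum}, \ref{Lueroth} and \ref{duality}}

\begin{proof}[Proof of Theorem \ref{spectrum}]
(i) By Lemma~\ref{critical}(a), all non-zero submodules of $\ind W$ are essential, so $P(W)$ is indecomposable. If $P(W)\cong P(W')$, then $\ind W$ and $\ind W'$ have isomorphic non-zero submodules. By the same lemma, the levels coincide and $W\cong W'$.

Let $E$ be an indecomposable injective. Choose a non-zero finitely generated submodule $V\subseteq E$ of the least possible level $n$, and let $J=J(n)$. The kernel $V'$ of the adjunction morphism $V\to\ind\Delta_JV$ maps to zero in $\Delta_JV$. So $\Delta_JV'=0$ by Lemma~\ref{exact}, and $V'=0$ by the minimality of $n$.

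By Lemma~\ref{finite}, $\Delta_JV$ has a composition series $0=W_0\subset\dots\subset W_r$ in $\Fd_K(N_J)$. Take the least $s$ with $V\cap\ind W_s\neq0$. This intersection embeds into $\ind(W_s/W_{s-1})$. Hence $E\cong P(W_s/W_{s-1})$.

(ii) A point $E$ lies in the closure of $P(W)$ if and only if $\Hom(V,P(W))\neq0$ implies $\Hom(V,E)\neq0$ for all finitely generated $V$. In that case there is a non-zero morphism $\varphi:\ind W\to E$, i.e., $\Hom_{K\langle N_J\rangle}(W,E)\neq0$. If $\varphi$ is injective, then $E\cong P(W)$. Otherwise the image of $\varphi$ has level $<n$. Write $E=P(W')$. The image meets $\ind W'$, so the point $E$ has level $<n$ by Lemma~\ref{critical}(a).

Conversely, let $K_J\neq K^G$ and $\Hom(\ind W,E)\neq0$. If $\Hom(V,P(W))\neq0$, then a submodule of $V$ maps onto a non-zero submodule of $\ind W$. By Lemma~\ref{critical}(b), the latter has a non-zero morphism to $E$. As $E$ is injective, $\Hom(V,E)\neq0$.

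(iii) Suppose that $\ind W$ has a non-zero proper quotient $Q$. Its level $m$ is less than $n$. Put $W':=\Delta_{J(m)}Q$. By Lemmas~\ref{adjoint} and~\ref{finite}, $W'$ is finite-dimensional and there is a non-zero morphism $\ind W\to\ind W'$. By \eqref{supp}, its restriction to $W$ has a non-zero component $W\to W'^{(S)}$ for some $S\subsetneq J$. Applying an element of $\Sy_J$, we may assume that $j\notin S$. Then $W'^{(S)}$ is an object of $\Fd_K(G_{J\sm j})$, and the component commutes with $G_J$.

Conversely, let $\psi:W\to V$ be a non-zero $K\langle G_J\rangle$-morphism, with $V\in\Fd_K(G_{J\sm j})$. The module $M:=K\langle G\rangle\otimes_{K\langle G_{J\sm j}\rangle}V$ has level $n-1$ by Lemma~\ref{adjoint}. The formula
\[w\mapsto\sum_{\sigma\in\Sy_J}\sigma\otimes\psi(\sigma^{-1}w)\]
defines a $K\langle N_J\rangle$-morphism $W\to M$. It is non-zero, since the cosets $\sigma G_{J\sm j}$ are pairwise distinct. The resulting non-zero morphism $\ind W\to M$ cannot be injective, because $M$ has smaller level. So $\ind W$ is not simple.

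Finally, let $K_J\neq K^G$, and let $Q$ be a non-zero proper quotient of $\ind W$. A simple submodule of $P(W)$ would lie in $\ind W$ and have level $n$. By Lemma~\ref{critical}(b) it would embed into $Q$, whose level is less than $n$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lueroth}]
All intermediate fields of $F|k$ are finitely generated and regular over $k$. Surjectivity follows from Lemma~\ref{hull} and Proposition~\ref{repr}. By Proposition~\ref{converse}, the field $K=L_\Psi^H$ determines both $L$ and $H$, and $L_\Psi=KL_J$ for a finite $J$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
The field $K$ is the directed union of its subfields $K^\alpha$ generated over $k$ by finitely many $G$-orbits. Each $K^\alpha$ lies in $F'_\Psi$ for a finitely generated subextension $F'$ of $F|k$, so Theorem~\ref{Lueroth} applies to it. The hulls $L^\alpha$ of the $K^\alpha$ form a directed family, whose union $L$ is the hull of $K$.

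Let $L^\circ$ be the algebraic closure of $L$ in $F$. If $L'\subseteq L^\circ$ has finite transcendence degree, then $L'':=L'L^\alpha$ is algebraic over $L^\alpha$ for some $\alpha$. So $L''_\Psi$ is algebraic over $L^\alpha_\Psi$, which is finitely generated over $K^\alpha\subseteq K\cap L''_\Psi$.

Any field with the required properties contains $L$, and hence $L^\circ$. Suppose that it contains an element $t$ transcendental over $L$. The copies $t_x$, $x\in\Psi$, of $t$ are algebraically independent over $L_\Psi\supseteq K$. So the last condition fails for $L'=k(t)$. This proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{duality}]
(i) Combine Proposition~\ref{bundles} and Theorem~\ref{spectrum}(i). An open $H$-orbit is $\Sy_n$-stable and lies in every non-empty stable open subset. The equivariant bundles on this homogeneous space are the representations of the stabilizer of $y$.

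(ii) Let $n\ge b$, so that $L_\Psi=KL_J$, and let $x\notin J$. By Lemma~\ref{local}, $K$ is the fraction field of the tensor power, indexed by $\Psi\sm J$, of the finitely generated regular extension $K_{J\cup x}|K_J$. This extension is non-trivial, since $K_{J\cup x}L_J=L_{J\cup x}$ and $L\ne k$. By Theorem~\ref{H90}, $K$ is injective in $\Sm_K(G_J)$, and all objects of $\Fd_K(G_J)$ are direct sums of copies of $K$. In particular, $W\mapsto W^{G_J}$ identifies $\Fd_K(N_J)$ with the category of finite-dimensional $K_J\langle\Sy_J\rangle$-modules.

As $G_J$ has finite index in $N_J$, the module $K\langle N_J/G_J\rangle$ is coinduced from $K$. So it is injective in $\Sm_K(N_J)$, and it contains every simple object $W$ of $\Fd_K(N_J)$. Its indecomposable summands are therefore exactly the injective hulls $Q(W)$ of these objects.

By Lemma~\ref{adjoint}, $\ind Q(W)$ is injective and $\End(\ind Q(W))=\End(Q(W))$. So $\ind Q(W)$ is indecomposable, and it equals $P(W)$. It remains to note that $\ind K\langle N_J/G_J\rangle=K\langle G/G_J\rangle$.

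(iii) Let $n\ge b+2$. We claim that $\Sy_J$ acts faithfully on $K_J$. Let $\sigma\in\Sy_J$ and $\sigma(i)\neq i$. Choose $T\subset J$ of order $b+1$, containing $i$ but not $\sigma(i)$. If $\sigma$ acts trivially on $K_J$, then $K_T=K_{\sigma T}=K_{T\cap\sigma T}$. However, we saw in (ii) that $K_T\neq K_{T'}$ for each $T'\subset T$ of order $b$. This proves the claim.

By Proposition~\ref{known}(b), all objects of $\Fd_K(N_J)$ are now direct sums of copies of $K$. So $Q(K)=K$, and $P(K)=K\langle\binom{\Psi}{n}\rangle$ is the only point of level $n$.

Let $E$ be a point of level $m<n$. It contains a non-zero finite-dimensional representation of $N_S$, for a subset $S\subset J$ of order $m$. The restriction of this representation to $G_J$ is a sum of copies of $K$, so $E^{G_J}\neq0$. By Proposition~\ref{known}(b), $E^{N_J}\neq0$. Theorem~\ref{spectrum}(ii) now gives the closure.
\end{proof}

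\section{Spectra of fixed fields: some examples}

\begin{example}\label{PGL}
Let $H=\mathrm{PGL}_2$ act on $X=\mathbb P^1$, so that $K\subset k(\Psi)$ is generated by the cross-ratios. This is the case left incomplete in \cite{PF}. Here $b=3$, and $H$ has an open orbit on $X^n$ for $n\le3$. By Theorem~\ref{duality}(i), the points of levels $0,1,2,3$ correspond, respectively, to the irreducible representations of
\[\mathrm{PGL}_2,\qquad\mathbb G_a\rtimes\mathbb G_m,\qquad\mathbb G_m\rtimes\Sy_2,\qquad\Sy_3.\]

For $n=4$ we have $K_J=k(\lambda)$, where $\lambda$ is a cross-ratio. The kernel of the action of $\Sy_4$ on this field is the Klein four-group. In characteristic $2$ this kernel acts trivially on every simple module, so there is one point of level $4$. In other characteristics the Klein group has two $\Sy_4$-orbits of characters. Each of them gives a factor of $k(\lambda)\langle\Sy_4\rangle$ which is a matrix algebra over a crossed product for a Galois extension, and so is simple. There are then two points of level $4=b+1$.

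For each $n\ge5$, the only point of level $n$ is $K\langle\binom{\Psi}{n}\rangle$.
\end{example}

\begin{example}
Let $H\ne1$ be any smooth connected algebraic group, acting on $X=H$ by left translations. Then $b=1$. The spectrum consists of the points of level $0$, indexed by the irreducible representations of $H$, and of the indecomposable summands of the modules $K\langle G/G_J\rangle$ with $J\neq\varnothing$. If $H$ is an abelian variety, then every object of $\Fd_K(G)$ is a direct sum of copies of $K$, although $K\neq L_\Psi$.
\end{example}

\begin{remark}
Non-reduced groups cannot be omitted from Theorem~\ref{Lueroth}. In characteristic $p>0$, the subfield of $k(\Psi)$ generated over $k$ by the elements $x^p$ and $x-y$, for all $x,y\in\Psi$, corresponds to the group $\alpha_p$ acting on the affine line by translations.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, \emph{N\'eron models}, Springer, 1990.
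\bibitem{Br} M.~Brion, \emph{On models of algebraic group actions}, arXiv:2202.04352.
\bibitem{CE} T.~Church, J.~S.~Ellenberg, \emph{Homology of FI-modules}, arXiv:1506.01022.
\bibitem{Dem} M.~Demazure, \emph{Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970), 507--588.
\bibitem{SGA3} M.~Demazure, A.~Grothendieck (eds.), \emph{Sch\'emas en groupes (SGA 3), I}, Lecture Notes in Math. \textbf{151}, Springer, 1970.
\bibitem{Gab} P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.
\bibitem{Gan} W.~L.~Gan, \emph{On the negative-one shift functor for FI-modules}, arXiv:1603.07974.
\bibitem{NS} R.~Nagpal, A.~Snowden, \emph{The semi-linear representation theory of the infinite symmetric group}, arXiv:1909.08753.
\bibitem{H90} M.~Rovinsky, \emph{An analogue of Hilbert's Theorem 90 for infinite symmetric groups}, arXiv:1508.02267.
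\bibitem{PF} M.~Rovinsky, \emph{Partial fraction decompositions, and semilinear representations of infinite symmetric groups}, arXiv:2205.15144.
\bibitem{Lu} M.~Rovinsky, \emph{L\"uroth's theorem for fields of rational functions in infinitely many permuted variables}, Sb. Math. \textbf{216}:9 (2025), 1272--1296; arXiv:2408.04028.
\bibitem{St} \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.
\bibitem{Weil} A.~Weil, \emph{On algebraic groups of transformations}, Amer. J. Math. \textbf{77} (1955), 355--391.
\end{thebibliography}
\end{document}
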